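\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathds{1}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\KF}{K_{\mathrm{F}}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title[A sharp Lieb-Thirring inequality for anyons]{An asymptotically sharp Lieb-Thirring inequality for extended anyons}
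\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound from below the kinetic energy of 2D fermions carrying magnetic flux tubes, of any radius $R\ge 0$ and any flux $2\pi\alpha$, by an explicit local functional of their density. Its dependence on $\alpha$, $R$ and the density is optimal up to a universal factor, and this factor tends to one for dilute, nearly bosonic anyons. In particular, the best Lieb-Thirring constant of ideal or extended anyons is asymptotic to $4\pi\theta$ when the distance $\theta$ from $\alpha$ to the odd integers tends to zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

A Lieb-Thirring inequality states that the kinetic energy of a many-body state controls a power of its density, uniformly in the number of particles. Girardot and Rougerie~\cite{GR} proved one for extended anyons, that is, for planar fermions attached to tubes of radius $R>0$ and flux $2\pi\alpha$. Their result covers $\alpha\in[0,2]$, with a constant $c|\alpha-1|$ for an unspecified $c>0$. We improve on it in three ways:
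\begin{enumerate}
\item We allow every $\alpha\in\R$, with uniform constants.
\item We replace $|\alpha-1|$ by a larger, density-dependent weight, which is optimal up to a universal factor. For $R>0$ it does not vanish at the bosonic value $\alpha=1$.
\item Near the bosonic values we obtain the sharp constant. To our knowledge this is new for ideal anyons ($R=0$) as well.
\end{enumerate}
We first describe the model and the earlier results.

\subsection{Model for extended anyons}

For $R\ge0$ and $\alpha\in\R$, let $(x,y)^\perp=(-y,x)$ and
$$
\bA^R(\bx):=\frac{\bx^\perp}{\max\{|\bx|,R\}^2},\qquad
D_j:=-\im\nabla_{\bx_j}+\alpha\sum_{k\ne j}\bA^R(\bx_j-\bx_k).
$$
The kinetic energy and the density of an $N$-body wave function $\Psi$ are
$$
\cE^R_\alpha[\Psi]:=\sum_{j=1}^N\int_{\R^{2N}}|D_j\Psi|^2,\qquad
\rho_\Psi(\bx):=N\int_{\R^{2(N-1)}}|\Psi(\bx,\bx_2,\dots,\bx_N)|^2 .
$$
We call $\Psi$ \emph{admissible} if it is antisymmetric, $L^2$-normalized and in the form domain. For $R>0$ this domain is $H^1$. For $R=0$ it is the closure, in the form norm, of the $C_c^\infty$ functions vanishing near the diagonals $\bx_j=\bx_k$ (Friedrichs extension).

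If $p$ is an odd integer, multiplication by
\begin{equation}\label{eq:gauge}
\prod_{j<k}e^{-\im p\arg(\bx_j-\bx_k)}
\end{equation}
turns symmetric functions into antisymmetric ones. Where all distances $|\bx_j-\bx_k|$ exceed $R$, it also cancels $p$ units of flux. The odd integers are thus the bosonic values of $\alpha$, and we set
$$
\theta:=\dist(\alpha,2\Z+1)\in[0,1].
$$
On $[0,2]$ this is $|\alpha-1|$. At $R=0$ the model is equivalent to the boson-based one of~\cite{LSe}, with statistics parameter $\theta$.

\subsection{Known Lieb-Thirring inequalities}

Denote the best constant by
$$
K^R(\alpha):=\inf\left\{\frac{\cE^R_\alpha[\Psi]}{\int_{\R^2}\rho_\Psi^2}\ :\ N\ge1,\ \Psi\text{ admissible}\right\}.
$$
By scaling it takes the same value for all $R>0$. The constant of free fermions, $\KF:=K^R(0)$, is positive by the theorem of Lieb and Thirring~\cite{LT}.

For ideal anyons, Lundholm and Solovej~\cite{LSo} proved that $K^0(\alpha)>0$ when $\theta$ is a fraction with odd numerator. Lundholm and Seiringer~\cite{LSe} then obtained $K^0(\alpha)\ge c\theta$ for all $\theta$. They also bounded the energy per unit area of the gas at density $\bar\rho$ from below by $(\pi/4-o(1))\theta\bar\rho^2$ as $\theta\to0$. For reciprocals of integers, Larson and Lundholm~\cite{LL} have $\pi$ in place of $\pi/4$.

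For extended anyons, the result we start from is the following.

\begin{theorem}[\textbf{Girardot-Rougerie~\cite{GR}}]\label{thm:GR}\mbox{}\\
There is $c>0$ such that $K^R(\alpha)\ge c|\alpha-1|$ for all $R>0$ and $\alpha\in[0,2]$.
\end{theorem}

We do not use it below. A logarithmic correction at small $R^2\bar\rho$ appears in the bounds of~\cite{LL} for the homogeneous boson-based gas. Lundholm, Portmann and Solovej~\cite{LPS} proved a Lieb-Thirring inequality with a logarithmic weight for hard-disk bosons. These works do not give sharp constants.

\subsection{Main theorems}

Our weight is built from the function
\begin{equation}\label{eq:g}
g_\theta(t):=\frac{4\pi\theta}{1-t^\theta}\quad(\theta>0),\qquad g_0(t):=\frac{4\pi}{|\log t|},\qquad 0<t<1 .
\end{equation}
We extend it by $g_\theta(0):=4\pi\theta$ and by $g_\theta(t):=+\infty$ for $t\ge1$. Throughout the paper $c$ and $C$ denote positive universal constants.

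\begin{theorem}[\textbf{Lieb-Thirring inequality with optimal weight}]\label{thm:main}\mbox{}\\
For all $\alpha\in\R$, $R\ge0$, $N\ge1$, $0<\delta\le1$ and all admissible $\Psi$,
\begin{equation}\label{eq:main}
\cE^R_\alpha[\Psi]\ge\frac{1}{1+C\delta^{1/10}}\int_{\R^2}\min\left\{\delta,\,g_\theta(R^2\rho_\Psi)\right\}\rho_\Psi^2 .
\end{equation}
\end{theorem}

The choice $\delta=1$ gives
$$
\cE^R_\alpha[\Psi]\ge c\int_{\R^2}\left(\theta+\frac{1}{\log\left(2+(R^2\rho_\Psi)^{-1}\right)}\right)\rho_\Psi^2 ,
$$
which contains Theorem~\ref{thm:GR}. Small values of $\delta$ give the sharp constant, as the next result shows.

\begin{theorem}[\textbf{Optimality of the weight}]\label{thm:opt}\mbox{}\\
Let $\alpha\in\R$, $R>0$, and let $h:[0,\infty)\to[0,\infty)$ be a non-decreasing function such that
$$
\cE^R_\alpha[\Psi]\ge\int_{\R^2}h(R^2\rho_\Psi)\,\rho_\Psi^2
$$
for all $N$ and all admissible $\Psi$. Then $h\le\KF$, and
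$$
h(t)\le\kappa\left(1+C\kappa|\log\kappa|\right)\qquad\text{whenever } t>0 \text{ and } \kappa:=g_\theta(t)\le c .
$$
In particular $h\le C\min\{1,g_\theta\}$.
\end{theorem}

Up to a universal factor, the best weight therefore depends on $\alpha$ only modulo $2$, in agreement with the expectation stated in~\cite{GR}. We record two consequences.

\begin{corollary}[\textbf{The best constant near bosons}]\label{cor:K}\mbox{}\\
Let $R\ge0$ and $\alpha\in\R$. If $\theta=0$ then $K^R(\alpha)=0$. Otherwise
$$
\frac{4\pi\theta}{1+C\theta^{1/10}}\le K^R(\alpha)\le4\pi\theta\left(1+C\theta\log\frac2\theta\right).
$$
\end{corollary}

\begin{corollary}[\textbf{The anyon gas}]\label{cor:gas}\mbox{}\\
Let $\Omega\subset\R^2$ have finite area, let $\bar\rho:=N/|\Omega|$, and assume $\kappa:=g_\theta(R^2\bar\rho)\le1$. Every admissible $\Psi$ supported in $\Omega^N$ satisfies
\begin{equation}\label{eq:gas}
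\cE^R_\alpha[\Psi]\ge\left(1-C\kappa^{1/10}\right)\kappa\,\bar\rho N .
\end{equation}
If $\alpha$ is an odd integer and $R>0$, the Dirichlet ground state energy per particle in the thermodynamic limit is $4\pi\bar\rho\,|\log(R^2\bar\rho)|^{-1}(1+o(1))$ as $R^2\bar\rho\to0$.
\end{corollary}

For the ideal gas with Dirichlet boundary conditions, \eqref{eq:gas} raises the constants $\pi/4$ and $\pi$ quoted above to $4\pi$.

\begin{remark}[Origin of the weight]\label{rem:origin}\mbox{}\\
One has
\begin{equation}\label{eq:coth}
g_\theta(e^{-2L})=2\pi\theta+2\pi\theta\coth(\theta L).
\end{equation}
The first term is the Landau level energy in the average magnetic field, and the second is the scattering energy of two anyons with a hard core. Ataei, Lundholm and Girardot~\cite{ALG} found the second term in the energy of Jastrow trial states, in the limit of a Chern-Simons-Schr\"odinger functional. Ataei, Lundholm and Nguyen~\cite{ALN} determined the best interpolation constant for that functional at total flux $N\theta\ge2$, which gives the first term. Our upper bound is a quantitative combination of these two ideas.

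The main new result is the lower bound. It does not go through the effective functional, whose derivation for ground states at exponentially small radius is listed as open by Lee and Triay~\cite{LeeTri}. \hfill$\diamond$
\end{remark}

\begin{remark}[What is not proved]\mbox{}\\
We do not find the exact value of $K^R(\alpha)$ at fixed $\theta>0$. For $\alpha=0$ this is the classical problem of computing $\KF$. We do not claim that the exponent $1/10$ is optimal, or that~\eqref{eq:gas} is sharp for the homogeneous gas when $\theta>0$. Theorem~\ref{thm:opt} concerns local functionals of the density, and for large $|\alpha|$ and overlapping tubes, \eqref{eq:field} below carries further non-local information.

Antisymmetry cannot be dropped from Theorem~\ref{thm:main} when $R>0$. Indeed, for a bosonic product state concentrated on a scale much smaller than $R$, the ratio $\cE^R_\alpha[\Psi]/\int\rho_\Psi^2$ is of order $1/N$. \hfill$\diamond$
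\end{remark}

\subsection{Strategy of proof}

We work within the local exclusion method of~\cite{LSo,LSe,GR}. The obstacle to a sharp constant is the first term of~\eqref{eq:coth}. It comes from an integration by parts in the whole plane, and Neumann boxes containing few particles do not see it. We therefore extract it before localizing. The ingredients are:
\begin{enumerate}
\item \textbf{A one-body inequality for many flux tubes} (Lemma~\ref{lem:flux}). We draw a disk around each isolated tube. Inside the disks we solve the radial problem, and outside we use the Bogomolnyi bound. The boundary terms add up to~\eqref{eq:coth}, mode by mode. Overlapping tubes are harmless, because all tubes can first be turned into hard cores at small cost (Lemma~\ref{lem:core}).
\item \textbf{A sharp bound on dilute boxes.} The previous step yields a scalar potential, which we treat as Lieb and Yngvason~\cite{LY} treat the one given by Dyson's lemma.
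\item \textbf{A rough bound on all boxes,} uniform in $\alpha$. It handles high densities and large particle numbers, and it is the only place where antisymmetry is used.
\item \textbf{A dyadic covering} in the manner of~\cite{LNP,Nam}, which loses only a factor $1+o(1)$.
\end{enumerate}
The lower bound is organized as follows:
\begin{equation}\label{eq:structure}
\text{Propositions~\ref{prop:rough} and~\ref{prop:sharp}}\ \Rightarrow\ \text{Theorem~\ref{thm:local}}\ \Rightarrow\ \text{Theorem~\ref{thm:main}}.
\end{equation}
Section~\ref{sec:red} contains the last implication and Section~\ref{sec:local} the rest. Theorem~\ref{thm:opt} and the corollaries are proved in Section~\ref{sec:opt}.

\section{Reduction to local estimates}\label{sec:red}

\subsection{Preliminaries}

For $\ell>0$ we have $g_\theta(e^{-\ell})=4\pi\big(\int_0^\ell e^{-\theta s}\dd s\big)^{-1}$. Hence, for $0<\ell'\le\ell$,
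\begin{equation}\label{eq:gprop}
\max\left\{\theta,\frac1\ell\right\}\le\frac{g_\theta(e^{-\ell})}{4\pi}\le\theta+\frac1\ell,
\qquad
g_\theta(e^{-\ell})\le g_\theta(e^{-\ell'})\le\frac{\ell}{\ell'}\,g_\theta(e^{-\ell}).
\end{equation}
For $0<\delta\le1$ set $G_\delta:=\min\{\delta,g_\theta\}$. This function is continuous and non-decreasing. The derivative of $\log g_\theta$ with respect to $\log t$ is at most $1/|\log t|$, which is less than $1$ wherever $g_\theta\le1$. Therefore
\begin{equation}\label{eq:doubling}
G_\delta(\lambda t)\le\lambda\,G_\delta(t)\qquad(\lambda\ge1).
\end{equation}

It suffices to prove Theorem~\ref{thm:main} for $R>0$ and $\Psi\in C_c^\infty$. Indeed, a function vanishing near the diagonals has the same energy for $R=0$ as for small $R>0$, and $g_\theta\ge g_\theta(0)$. The general case then follows by density and Fatou's lemma. Until the end of Section~\ref{sec:local} we fix such $R$ and $\Psi$, and write $\cE=\cE^R_\alpha[\Psi]$ and $\rho=\rho_\Psi$.

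We use the pointwise diamagnetic inequality $|D_j\Psi|\ge|\nabla_{\bx_j}|\Psi||$ \cite[Theorem~7.21]{LieLos}. Together with the Hoffmann-Ostenhof inequality~\cite{HO} it gives
\begin{equation}\label{eq:HO}
\int_{\R^2}|\nabla\sqrt\rho|^2\le\sum_{j=1}^N\int_{\R^{2N}}\big|\nabla_{\bx_j}|\Psi|\big|^2\le\cE .
\end{equation}
Next, let $\bA$ be Lipschitz, $D=(D^1,D^2)=-\im\nabla+\bA$ and $\bJ=\operatorname{Re}(\bar\psi D\psi)$ for a smooth $\psi$. A direct computation gives $\curl\bJ=2\operatorname{Im}(\overline{D^1\psi}\,D^2\psi)+|\psi|^2\curl\bA$. We obtain the pointwise Bogomolnyi bound
\begin{equation}\label{eq:bogo}
\big|\curl\bJ-|\psi|^2\curl\bA\big|\le|D\psi|^2 .
\end{equation}
Integrating it over the plane yields, as in~\cite[Lemma~1.1]{LL},
\begin{equation}\label{eq:field}
\int_{\R^2}|D_j\Psi|^2\dd\bx_j\ge\int_{\R^2}B_j|\Psi|^2\dd\bx_j,\qquad
B_j:=\frac{2|\alpha|}{R^2}\,\#\{k\ne j:|\bx_j-\bx_k|<R\}.
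\end{equation}

\subsection{Reduction to a local exclusion principle}

For a square $Q$ we set $m_Q:=\int_Q\rho$ and $\rho_Q:=m_Q/|Q|$. From now on $0<\eps\le\eps_0$, where $\eps_0$ is a sufficiently small universal constant. Squares are called disjoint when their interiors are.

\begin{theorem}[\textbf{Sharp local exclusion principle}]\label{thm:local}\mbox{}\\
Let $\cQ$ be a finite family of disjoint squares with $\eps^{-1}\le m_Q\le\eps^{-2}$ for all $Q\in\cQ$. Then, with $\delta=\eps^{10}$,
$$
\sum_{Q\in\cQ}G_\delta(R^2\rho_Q)\,\frac{m_Q^2}{|Q|}\le(1+C\eps)\,\cE .
$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, last implication in~\eqref{eq:structure}]
Since $G_1\le\delta^{-1}G_\delta$, we may assume $\delta=\eps^{10}$ with $\eps\le\eps_0$. If $N\le\eps^{-2}$, the Gagliardo-Nirenberg inequality and~\eqref{eq:HO} give $\delta\int\rho^2\le C\delta N\cE\le\cE$, and we are done.

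Let then $N>\eps^{-2}$. Starting from a square that contains the support of $\rho$, we cut into four any square whose mass exceeds $\eps^{-2}$. The process stops because $\rho$ is bounded. It leaves a partition into \emph{final} squares with $m_Q\le\eps^{-2}$. We set $F(y):=G_\delta(R^2y)\,y^2$.

\medskip\noindent\textbf{Step 1, local uncertainty.}
Let $Q$ be final, let $u=\sqrt\rho$, and let $\bar u\le\sqrt{\rho_Q}$ be the mean of $u$ on $Q$. Where $u\le(1+\eps)\sqrt{\rho_Q}$, \eqref{eq:doubling} gives $F(\rho)\le(1+\eps)^6F(\rho_Q)$. Elsewhere $u-\bar u\ge\eps u/2$, so $F(\rho)\le16\delta\eps^{-4}(u-\bar u)^4$. The Gagliardo-Nirenberg and Poincar\'e inequalities give $\int_Q(u-\bar u)^4\le Cm_Q\int_Q|\nabla u|^2$. Summing over $Q$ and using~\eqref{eq:HO}, we find
\begin{equation}\label{eq:uncert}
\int_{\R^2}F(\rho)\le(1+\eps)^6\sum_{Q\text{ final}}|Q|F(\rho_Q)+C\eps^4\cE .
\end{equation}

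\noindent\textbf{Step 2, squares of small mass.}
Call a final square \emph{light} if $m_Q<\eps^{-1}$, and \emph{heavy} otherwise. Let $Q$ be light. Among the squares that were cut and lie in the parent of $Q$ (the parent included), choose one of minimal size. Its four children are final, and one of them, $Q'$, has $m_{Q'}>\eps^{-2}/4$. So $Q'$ is heavy, $|Q'|\le|Q|$ and $\rho_Q\le\rho_{Q'}$. Since $G_\delta$ is non-decreasing,
$$
|Q|F(\rho_Q)\le16\eps^2\,\frac{|Q'|}{|Q|}\,|Q'|F(\rho_{Q'}).
$$
Given $Q'$ and $k\ge0$, at most four light squares of area $4^k|Q'|$ are assigned to $Q'$, because their parent must contain $Q'$. The sum of $|Q|F(\rho_Q)$ over light squares is thus at most $C\eps^2$ times the sum over heavy ones. The latter is at most $(1+C\eps)\cE$ by Theorem~\ref{thm:local}. With~\eqref{eq:uncert} we obtain $\int F(\rho)\le(1+C\eps)\cE$.
\end{proof}

\section{Local exclusion principle}\label{sec:local}

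We denote by $n_Q$ the number of particles in $Q$, and by $\langle\cdot\rangle$ the expectation with respect to $|\Psi|^2$. Thus $\langle n_Q\rangle=m_Q$. Both of our local bounds use the following substitute for Temple's inequality, which is implicit in~\cite{LSe}.

\begin{lemma}[\textbf{Averaging a bounded potential}]\label{lem:avg}\mbox{}\\
Let $W\ge0$ be a bounded function on $Q^n$, with mean value $\overline W$. For real $f\in H^1(Q^n)$ and $0<\eta<1$,
$$
(1-\eta)\,\overline W\int_{Q^n}f^2\le\int_{Q^n}Wf^2+\frac{|Q|\,\|W\|_\infty}{\eta}\int_{Q^n}|\nabla f|^2 .
$$
\end{lemma}

\begin{proof}
Write $f=\bar f+f^\perp$, where $\bar f$ is the mean of $f$. Integrating $f^2\ge(1-\eta)\bar f^2-(\eta^{-1}-1)(f^\perp)^2$ against $W$ gives
$$
\int Wf^2\ge(1-\eta)\overline W\|f\|_2^2-\eta^{-1}\|W\|_\infty\|f^\perp\|_2^2 .
$$
Finally $\|f^\perp\|_2^2\le\pi^{-2}|Q|\,\|\nabla f\|_2^2$.
\end{proof}

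\subsection{Arbitrary boxes}

Consider $n$ particles in $Q$ and a finite set $Y$ of frozen particles outside its interior. As in~\cite{GR} we keep the magnetic field in the local energy, and define
$$
\cE_{Q,Y}[\Phi]:=\sum_{j=1}^n\int_{Q^n}\left(|D_j\Phi|^2+B_j|\Phi|^2\right).
$$
Here $D_j$ and $B_j$ include the frozen particles. Let $E_n(Q)$ be the infimum over all $Y$ and all normalized antisymmetric $\Phi\in H^1(Q^n)$, with $E_0(Q)=0$. By scaling, $E_n(Q)=|Q|^{-1}e_n(\gamma)$, where $\gamma=R|Q|^{-1/2}$ and $e_n(\gamma)$ is the energy on the unit square for tubes of radius $\gamma$.

Let $Q_1,Q_2,\dots$ be disjoint squares. For each $i$ we can freeze the particles outside $Q_i$ and apply the definition of $E_n(Q_i)$. Using~\eqref{eq:field} in the first case, this gives
\begin{equation}\label{eq:super}
2\cE\ge\sum_i\big\langle E_{n_{Q_i}}(Q_i)\big\rangle,
\qquad
\cE_{Q,Y}[\Phi]\ge\int_{Q^n}\sum_iE_{n_{Q_i}}(Q_i)\,|\Phi|^2\quad\text{if all }Q_i\subset Q .
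\end{equation}
On the unit square, Lemma~\ref{lem:avg} and the diamagnetic inequality give, for normalized $\Phi$ and $0\le W\le1$,
\begin{equation}\label{eq:avg2}
\overline W\le2\int W|\Phi|^2+4\,\cE_{Q,Y}[\Phi].
\end{equation}

\begin{proposition}[\textbf{Rough exclusion principle}]\label{prop:rough}\mbox{}\\
For all $\alpha\in\R$, $\gamma>0$ and $n\ge2$ we have $e_n(\gamma)\ge c\,n^2\,G_1(n\gamma^2)$.
\end{proposition}

We begin with $n=2$.

\begin{lemma}[\textbf{Two particles in a box}]\label{lem:two}\mbox{}\\
For all $\alpha\in\R$ and $\gamma>0$ we have $e_2(\gamma)\ge c\,G_1(\gamma^2)$.
\end{lemma}

\begin{proof}
Let $Q=[-\frac12,\frac12]^2$, let $\Phi$ be normalized and antisymmetric, and put $\mathsf E=\cE_{Q,Y}[\Phi]$. Let $c_0$ be a small universal constant.

\medskip\noindent\textbf{Case 1, $|\alpha|\le c_0\gamma^2$.}
Here $|\alpha\bA^\gamma(\bx_1-\bx_2)|\le\sqrt2\,c_0$. Let $\lambda_1\le\lambda_2$ be the lowest Neumann eigenvalues of the one-body magnetic Laplacian in the field of the frozen particles. Antisymmetry and the triangle inequality give $\sqrt{\mathsf E}\ge\sqrt{\lambda_1+\lambda_2}-2c_0$. By Lemma~\ref{lem:second}, $\lambda_2$ is bounded below by a universal constant. We fix $c_0$ so small that $\mathsf E\ge c$.

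\medskip\noindent\textbf{Case 2, $|\alpha|>c_0\gamma^2$ and $\gamma\ge1/8$.}
Now $B_1\ge2c_0$ on $\{|\bx_1-\bx_2|<1/8\}$. We apply~\eqref{eq:avg2} to the indicator function of this set and obtain $\mathsf E\ge c$.

\medskip\noindent\textbf{Case 3, $\gamma<1/8$.}
Set $\mathbf X=(\bx_1+\bx_2)/2$ and $\bz=\bx_1-\bx_2$, and restrict to $|\mathbf X|<1/8$, $|\bz|<1/2$. Both particles then lie in the disk $B(0,3/8)$, which no frozen tube meets. The frozen vector potential is a gradient there. We remove it by a one-body change of gauge, which preserves antisymmetry. Then
$$
|D_1\Phi|^2+|D_2\Phi|^2\ge\tfrac12|(D_1-D_2)\Phi|^2=2\left|\left(-\im\nabla_\bz+\alpha\bA^\gamma(\bz)\right)\Phi\right|^2 .
$$
At fixed $\mathbf X$ the function $\Phi$ is odd in $\bz$, so only odd angular momenta $p$ occur. In the variable $s=\log(|\bz|/\gamma)$, the energy of a mode $u(s)e^{\im p\arg\bz}$ is a universal multiple of
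$$
\int\left(|u'|^2+\nu(s)^2|u|^2\right)\dd s,\qquad\nu(s)=p+\alpha\min\{1,e^{2s}\}.
$$

We claim that $|\nu|\ge1/8$ on a subset of $[-\log2,0]$ of measure at least $1/8$. If $|\alpha|\le1/2$, then $|\nu|\ge1/2$ everywhere. If $|\alpha|>1/2$, the condition $|\nu|<1/8$ confines $e^{2s}\in[1/4,1]$ to an interval of length at most $1/2$, and the claim follows. Consequently
$$
|u(0)|^2\le C\int_{-\log2}^0\left(|u'|^2+\nu^2|u|^2\right)\dd s .
$$
For $s\ge0$ we have $|\nu|\ge\theta$. Moreover, for $S>0$,
$$
\frac{|u(S)|^2}{S}\le\frac{2|u(0)|^2}{S}+2\int_0^S|u'|^2,\qquad
\theta|u(S)|^2\le|u(0)|^2+\int_0^S\left(|u'|^2+\theta^2|u|^2\right).
$$
We use this for $1/4<\gamma e^S<1/2$. In that range $\log2\le S\le|\log\gamma|$, so $G_1(\gamma^2)\le4\pi(\theta+1/S)$ by~\eqref{eq:gprop}. Summing over modes, averaging over $S$ and integrating over $\mathbf X$, we obtain
$$
G_1(\gamma^2)\int_\Sigma|\Phi|^2\le C\mathsf E,\qquad\Sigma:=\{|\mathbf X|<1/8,\ 1/4<|\bz|<1/2\}.
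$$
We conclude by~\eqref{eq:avg2} with $W=G_1(\gamma^2)\1_\Sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rough}]
We use the recursion of~\cite{LSe}. Fix $\gamma$ and let $\underline e_n:=\inf_{\gamma'\ge\gamma}e_n(\gamma')<\infty$. Cut the unit square into four congruent squares $Q_1,\dots,Q_4$. By~\eqref{eq:super} and Lemma~\ref{lem:two}, the potential $W=G_1(\gamma^2)\1_{\{n_{Q_1}=2\}}$ satisfies $\int W|\Phi|^2\le C\cE_{Q,Y}[\Phi]$ for every radius $\gamma'\ge\gamma$. So~\eqref{eq:avg2} gives
$$
\underline e_n\ge c_n\,G_1(\gamma^2)>0\qquad(n\ge2),
$$
with $c_n$ depending only on $n$.

One of the four squares contains at least $n/4$ particles, hence $\underline e_n\ge4\min_{n/4\le p\le n}\underline e_p$. The minimum is not attained at $p=n$, because $0<\underline e_n<\infty$. Induction from $n=2,3,4$ now gives
\begin{equation}\label{eq:linear}
e_n(\gamma)\ge c\,n\,G_1(\gamma^2)\qquad(n\ge2,\ \gamma>0).
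\end{equation}
Finally we cut the unit square into $k^2$ congruent squares, with $k=\lfloor\sqrt{n/2}\rfloor$, so that $n/8\le k^2\le n/2$. From~\eqref{eq:super} and~\eqref{eq:linear} we get $e_n(\gamma)\ge c\,k^2G_1(k^2\gamma^2)(n-k^2)$. The result follows by~\eqref{eq:doubling}.
\end{proof}

\subsection{Dilute boxes}

On boxes where the weight is small we can keep track of the constant.

\begin{proposition}[\textbf{Sharp exclusion principle on dilute boxes}]\label{prop:sharp}\mbox{}\\
Let $\cQ$ be a finite family of disjoint squares such that $\eps^{-1}\le m_Q\le\eps^{-2}$ and $\kappa_Q:=g_\theta(R^2\rho_Q)\le\eps^9$ for all $Q\in\cQ$. Then
$$
\sum_{Q\in\cQ}\frac{\kappa_Q}{|Q|}\left\langle n_Q^2\,\1_{\{m_Q/2<n_Q\le\eps^{-3}\}}\right\rangle\le(1+C\eps)\,\cE .
$$
\end{proposition}

The proof rests on two one-body lemmas. In both, $\by_1,\dots,\by_m$ are distinct points of the plane, $\psi\in C_c^\infty(\R^2)$, and
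$$
D:=-\im\nabla+\alpha\sum_{k=1}^m\bA^R(\bx-\by_k),\qquad d(\bx):=\min_k|\bx-\by_k| .
$$

\begin{lemma}[\textbf{Flux tubes act as hard cores}]\label{lem:core}\mbox{}\\
Assume $|\alpha|\ge1/2$. Let $s:=\max\{0,\log(d/R)\}$ and $\chi:=\eps s/(1+\eps s)$. Then
$$
\int_{\R^2}|D(\chi\psi)|^2\le(1+C\eps)\int_{\R^2}|D\psi|^2 .
$$
\end{lemma}

\begin{proof}
Let $f=|\psi|$. We use polar coordinates $(r,\varphi)$ around $\by_k$ in the Voronoi cell of $\by_k$. This cell is convex, and $d=r$ on it. Since $\chi$ is radial there and $0\le\chi\le1$,
\begin{equation}\label{eq:radial}
|D(\chi\psi)|^2-|\partial_r(\chi f)|^2=\chi^2\left(|D\psi|^2-|\partial_rf|^2\right)\le|D\psi|^2-|\partial_rf|^2 .
\end{equation}
Consider a ray from $\by_k$ whose intersection with the cell has length larger than $R$. On its part $r>R$ we use the variable $s$ and write $f=(1+\eps s)v$, so that $\chi f=\eps sv$. Then
$$
(\partial_sf)^2-(\partial_s(\chi f))^2=(1+2\eps s)(\partial_sv)^2+\eps\,\partial_s(v^2).
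$$
Integrating along the ray up to the boundary of the cell, we get
$$
\int_{r>R}\left(|\partial_r(\chi f)|^2-|\partial_rf|^2\right)r\dd r\le\eps f(R,\varphi)^2\le C\eps\int_{R/2}^R\left(|\partial_rf|^2+R^{-2}f^2\right)r\dd r .
$$
We integrate over these rays, sum over the cells and use~\eqref{eq:radial}. As $\chi=0$ on $\{d\le R\}$,
$$
\int|D(\chi\psi)|^2\le\int|D\psi|^2+C\eps\int\left(|\nabla f|^2+R^{-2}\1_{\{d<R\}}f^2\right).
$$
The last integral is at most $2\int|D\psi|^2$, by the diamagnetic inequality, \eqref{eq:field} and $2|\alpha|\ge1$.
\end{proof}

\begin{lemma}[\textbf{One particle among many flux tubes}]\label{lem:flux}\mbox{}\\
Let $I\subset\{1,\dots,m\}$. For $k\in I$, let $r_k>0$ satisfy $g_\theta(R^2/r_k^2)\le\eps^2$ and $|\by_l-\by_k|>2r_k$ for all $l\ne k$. Then
$$
\int_{\R^2}|D\psi|^2\ge(1-C\eps)\sum_{k\in I}g_\theta(R^2/r_k^2)\,\frac{1}{2\pi r_k}\int_{\partial B(\by_k,r_k)}|\psi|^2 .
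$$
\end{lemma}

\begin{proof}
We may assume $I\ne\emptyset$. Then~\eqref{eq:gprop} gives $\theta\le\eps^2$, hence $|\alpha|\ge1/2$, and $L_k:=\log(r_k/R)\ge\eps^{-2}$. The disks $\Delta_k:=B(\by_k,r_k)$, $k\in I$, have disjoint closures, and each of them meets no tube except its own. On $\partial\Delta_k$ we have $d=r_k$, so $\chi\ge1-\eps$. By Lemma~\ref{lem:core} it suffices to prove the inequality with $\psi$ replaced by $\phi=\chi\psi\in H^1_0(\{d>R\})$. By density we may take $\phi\in C_c^\infty(\{d>R\})$.

The magnetic field vanishes on the support of $\phi$. Let $\bJ$ be the current of $\phi$ and $\mathcal O$ the complement of the disks. For any $\tau\in[-1,1]$, \eqref{eq:bogo} and Stokes' theorem give
\begin{equation}\label{eq:outside}
\int_{\mathcal O}|D\phi|^2\ge-\tau\int_{\mathcal O}\curl\bJ=\tau\sum_{k\in I}\oint_{\partial\Delta_k}\bJ\cdot\dd\mathbf l ,
\end{equation}
where the circles are oriented counterclockwise.

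In a neighborhood of $\overline{\Delta_k}$ we gauge away the tubes $l\ne k$, which changes neither $|\phi|$, $|D\phi|$ nor $\bJ$. We expand $\phi=\sum_{p\in\Z}u_p(s)e^{\im p\varphi}$ with $s=\log(r/R)$, and note that $u_p(0)=0$. With $\nu=p+\alpha$,
\begin{align*}
\oint_{\partial\Delta_k}\bJ\cdot\dd\mathbf l&=2\pi\sum_p\nu\,|u_p(L_k)|^2,\\
\int_{\Delta_k}|D\phi|^2&=2\pi\sum_p\int_0^{L_k}\left(|u_p'|^2+\nu^2|u_p|^2\right)\dd s\ge2\pi\sum_p\nu\coth(\nu L_k)\,|u_p(L_k)|^2 .
\end{align*}
For $\nu=0$ the factor $\nu\coth(\nu L_k)$ means $1/L_k$. Adding~\eqref{eq:outside}, we see that the coefficient of $|u_p(L_k)|^2$ in the lower bound is
$$
\mu_\nu:=2\pi\left(\nu\coth(\nu L_k)+\tau\nu\right).
$$

Exactly one $\nu_0\in\alpha+\Z$ has $|\nu_0|=\theta$. We choose $\tau=\pm(1-\eps)$ with $\tau\nu_0\ge0$. This choice does not depend on $k$. By~\eqref{eq:coth},
$$
\mu_{\nu_0}\ge(1-\eps)\,g_\theta(R^2/r_k^2).
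$$
All other $\nu$ satisfy $|\nu|\ge1/2$, so that $\mu_\nu\ge2\pi\eps|\nu|\ge\pi\eps\ge g_\theta(R^2/r_k^2)$. Parseval's identity on $\partial\Delta_k$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For $Q\in\cQ$ define
$$
a_Q:=\eps^2|Q|^{1/2},\qquad Q^\circ:=\{\bx\in Q:\dist(\bx,\partial Q)>2a_Q\},\qquad U_Q:=\frac{4}{3\pi a_Q^2}\1_{\{a_Q/2<|\bx|<a_Q\}},
$$
so that $\int U_Q=1$. If $a_Q/2\le r\le a_Q$, then $\rho_Q\le r^{-2}\le4\eps^{-3}\rho_Q$. By~\eqref{eq:doubling},
\begin{equation}\label{eq:range}
\kappa_Q\le g_\theta(R^2/r^2)\le4\eps^6\le\eps^2 .
\end{equation}

\noindent\textbf{Step 1, a scalar potential.}
Fix $j$ and freeze the other particles. Let $I$ be the set of $k\ne j$ such that, for some $Q\in\cQ$, we have $\bx_k\in Q^\circ$ and $|\bx_l-\bx_k|>2a_Q$ for all $l\ne j,k$. This set does not depend on $\bx_j$. By~\eqref{eq:range} we may apply Lemma~\ref{lem:flux} in the variable $\bx_j$, with $r_k=\sigma a_Q$ and $\sigma\in[1/2,1]$. We average with respect to the probability measure $\frac83\sigma\dd\sigma$, integrate over the frozen variables and sum over $j$. This gives
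\begin{equation}\label{eq:dyson}
\sum_{Q\in\cQ}\kappa_Q\langle W_Q\rangle\le(1+C\eps)\,\cE,
\end{equation}
where
$$
W_Q:=\sum_{j\ne k}U_Q(\bx_j-\bx_k)\,\1_{Q^\circ}(\bx_k)\prod_{l\ne j,k}\1_{\{|\bx_l-\bx_k|>2a_Q\}} .
$$
By the definition of $Q^\circ$, the potential $W_Q$ depends only on the particles in $Q$.

\medskip\noindent\textbf{Step 2, averaging.}
Suppose that $Q$ contains $n$ particles, with $m_Q/2<n\le\eps^{-3}$, and view $W_Q$ as a function on $Q^n$. For each $j$ at most one $k$ contributes, since two such particles would be closer than $2a_Q$. Hence $W_Q\le n\,a_Q^{-2}\le\eps^{-7}|Q|^{-1}$. Integrating first over $\bx_j$ and the $\bx_l$, then over $\bx_k$, we find the mean value
$$
\overline{W_Q}=\frac{n(n-1)}{|Q|}(1-4\eps^2)^2(1-4\pi\eps^4)^{n-2}\ge(1-C\eps)\frac{n^2}{|Q|}.
$$
We freeze the particles outside $Q$ and apply Lemma~\ref{lem:avg} with $f=|\Psi|$, $W=\kappa_QW_Q$ and $\eta=\eps$. Since $|Q|\|W\|_\infty\le\eps^2$, we obtain
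$$
(1-C\eps)\frac{\kappa_Q}{|Q|}\left\langle n_Q^2\,\1_{\{m_Q/2<n_Q\le\eps^{-3}\}}\right\rangle\le\kappa_Q\langle W_Q\rangle+\eps\sum_{j=1}^N\int_{\R^{2N}}\1_Q(\bx_j)\big|\nabla_{\bx_j}|\Psi|\big|^2 .
$$
It remains to sum over $Q$ and to use~\eqref{eq:dyson} and~\eqref{eq:HO}.
\end{proof}

\subsection{Conclusion of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
If $n>m_Q/2$, then $n\ge2$ and $G_1(R^2n/|Q|)\ge\frac12G_1(R^2\rho_Q)$. Proposition~\ref{prop:rough} and~\eqref{eq:super} therefore give
\begin{equation}\label{eq:TQ}
\sum_{Q\in\cQ}T_Q\le C\cE,\qquad T_Q:=\frac{G_1(R^2\rho_Q)}{|Q|}\left\langle n_Q^2\,\1_{\{n_Q>m_Q/2\}}\right\rangle .
\end{equation}
We have $m_Q^2=\langle2m_Qn_Q-m_Q^2\rangle$. The quantity $2m_Qn-m_Q^2$ is at most $n^2$ for all $n$. It is non-positive for $n\le m_Q/2$, and at most $2\eps n^2$ for $n>\eps^{-3}$.

If $\kappa_Q=g_\theta(R^2\rho_Q)>\eps^9$, then $G_\delta(R^2\rho_Q)\le\eps\,G_1(R^2\rho_Q)$, and so
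$$
G_\delta(R^2\rho_Q)\frac{m_Q^2}{|Q|}\le\eps T_Q .
$$
If $\kappa_Q\le\eps^9$, then
$$
G_\delta(R^2\rho_Q)\frac{m_Q^2}{|Q|}\le\frac{\kappa_Q}{|Q|}\left\langle n_Q^2\,\1_{\{m_Q/2<n_Q\le\eps^{-3}\}}\right\rangle+2\eps T_Q .
$$
Summing over $Q$, we conclude by Proposition~\ref{prop:sharp} and~\eqref{eq:TQ}.
\end{proof}

\section{Optimality}\label{sec:opt}

\subsection{A trial state}

We use a Jastrow state as in~\cite{ALG}. Its one-body factor is the Jackiw-Pi soliton~\cite{JP}, which is optimal for the effective functional at total flux $2$ by~\cite{ALN}. We need estimates that are uniform in the parameters, so we give the computation.

\begin{proposition}[\textbf{Upper bound}]\label{prop:trial}\mbox{}\\
Let $\alpha\in\R$ and $R>0$ be such that $\kappa:=g_\theta(R^2)\le c$. There exist $N$ and an admissible $\Psi$, vanishing whenever $|\bx_j-\bx_k|\le R$ for some $j\ne k$, such that
$$
\cE^R_\alpha[\Psi]\le\kappa\left(1+C\kappa|\log\kappa|\right)\int_{\{\rho_\Psi\ge1\}}\rho_\Psi^2 .
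$$
\end{proposition}

\begin{proof}
\textbf{Step 1, construction.}
With the convention $2/0=\infty$, set
$$
N:=\left\lceil\min\{2/\theta,\kappa^{-2}\}\right\rceil,\qquad\beta:=N\theta\le3,\qquad b:=N^{-2}.
$$
By~\eqref{eq:gprop} we have $4\pi\theta\le\kappa$ and $|\log R^2|\ge4\pi/\kappa$. Hence $\kappa^{-1}\le N\le2\kappa^{-2}$ and $b>R$, and~\eqref{eq:gprop} also gives
\begin{equation}\label{eq:gb}
g_\theta(R^2/b^2)\le\kappa\left(1+C\kappa|\log\kappa|\right).
\end{equation}
Let $f(\bx)=0$ for $|\bx|\le R$, $f(\bx)=1$ for $|\bx|\ge b$, and in between
$$
f(\bx)=\frac{\sinh(\theta\log(|\bx|/R))}{\sinh(\theta\log(b/R))}.
$$
For $\theta=0$ this means the ratio of the logarithms. With $v:=\1_{\{|\bx|<b\}}(|\nabla f|^2+\theta^2f^2/|\bx|^2)$, formula~\eqref{eq:coth} gives
\begin{equation}\label{eq:w}
w:=\int v=2\pi\theta\coth(\theta\log(b/R))=g_\theta(R^2/b^2)-2\pi\theta .
\end{equation}
Let $u(\bx):=\pi^{-1/2}(1+|\bx|^2)^{-1}$ and $\mathbf a:=\bA^0*u^2=\bx^\perp/(1+|\bx|^2)$. Then
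$$
\int u^2=1,\qquad\int u^4=\frac1{3\pi},\qquad\frac{|\nabla u|}{u}=2|\mathbf a|\le1,\qquad\int|\mathbf a|^2u^2=\frac16 .
$$

Write $\alpha=p+\nu_0$ with $p$ odd and $|\nu_0|=\theta$. Set $\Pi:=\prod_{j<k}f(\bx_j-\bx_k)$ and $\Phi:=\Pi\prod_ju(\bx_j)$. Our trial state $\Psi$ is $\Phi/\|\Phi\|_2$ multiplied by the phase~\eqref{eq:gauge}.

Let $\mathbb E$ denote expectation with respect to $\prod_ju(\bx_j)^2\dd\bx_j$. For any fixed $\bx_1$, the probability that some pair is closer than $b$ is at most $N^2b^2=N^{-2}$. Hence $1-N^{-2}\le\|\Phi\|_2^2\le1$ and $\rho_\Psi\ge(1-N^{-2})Nu^2$. It follows that
\begin{equation}\label{eq:dens}
\int_{\{\rho_\Psi\ge1\}}\rho_\Psi^2\ge\int\rho_\Psi^2-N\ge\frac{N^2}{3\pi}(1-C\kappa).
\end{equation}

\noindent\textbf{Step 2, the energy.}
We have $\|\Phi\|_2^2\,\cE^R_\alpha[\Psi]=N\,\mathbb E\big[\Pi^2|V_{\rm l}+V_{\rm s}|^2\big]$, where on $\{\Pi>0\}$
\begin{align*}
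V_{\rm l}&:=-\im\frac{\nabla u}{u}(\bx_1)+\nu_0\sum_{k\ge2}\left(\1_{\{|\cdot|\ge b\}}\bA^0\right)(\bx_1-\bx_k),\\
V_{\rm s}&:=\sum_{k\ge2}\left(\1_{\{|\cdot|<b\}}\Big(-\im\frac{\nabla f}{f}+\nu_0\bA^0\Big)\right)(\bx_1-\bx_k).
\end{align*}
We define $V_{\rm l}$ by the same formula everywhere, and set $V_{\rm s}=0$ on $\{\Pi=0\}$.

Given $\bx_1$, the terms of the sum in $V_{\rm l}$ are independent. The mean of each is within $2b$ of $\mathbf a(\bx_1)$, and its second moment is at most $1+2|\log b|$. Thus
\begin{equation}\label{eq:long}
\mathbb E\big[|V_{\rm l}|^2\,\big|\,\bx_1\big]\le(4+\beta^2)|\mathbf a(\bx_1)|^2+Cb+CN\theta^2\log N\le C .
\end{equation}
The same bound holds when one term of the sum is removed.

Next, $\Pi|V_{\rm s}|\le\sum_{k\ge2}\sqrt{v(\bx_1-\bx_k)}$. We expand the square, and use Young's inequality on the diagonal terms and $\int\sqrt v\le(\pi b^2w)^{1/2}$ on the others. This gives
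$$
\mathbb E\big[\Pi^2|V_{\rm s}|^2\big]\le\frac{Nw}{3\pi}+N^2b^2w .
$$

For the cross term, note that $V_{\rm s}=0$ unless $|\bx_1-\bx_k|<b$ for some $k\ge2$. In that event the $k$-th term of $V_{\rm l}$ vanishes. A union bound and~\eqref{eq:long} give $\mathbb E[|V_{\rm l}|^2\1_{\{V_{\rm s}\ne0\}}]\le CNb^2$. By Cauchy-Schwarz the cross term is at most $C(Nb^2)^{1/2}(Nw)^{1/2}\le C/N$.

Since $1/N\le N\kappa^2$, these estimates add up to
$$
\frac{\|\Phi\|_2^2}{N}\,\cE^R_\alpha[\Psi]\le\frac{4+\beta^2}{6}+\frac{Nw}{3\pi}+CN\kappa^2|\log\kappa|
=\frac{N(2\pi\theta+w)}{3\pi}+\frac{(2-\beta)^2}{6}+CN\kappa^2|\log\kappa| .
$$
Here $(2-\beta)^2\le4N\kappa^2$, because either $|2-\beta|\le\theta\le\kappa$ or $N\kappa^2\ge1$. By~\eqref{eq:w} and~\eqref{eq:gb},
$$
\cE^R_\alpha[\Psi]\le\frac{N^2\kappa}{3\pi}\left(1+C\kappa|\log\kappa|\right).
$$
Comparing with~\eqref{eq:dens} concludes the proof.
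\end{proof}

\subsection{Conclusion of proofs}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
By scaling, the assumption on $h$ holds for every $R>0$. Fix $\Psi$ and let $R\to\infty$. As $|\bA^R|\le1/R$, the energy tends to $\int|\nabla\Psi|^2$. By monotone convergence the right-hand side tends to $(\sup h)\int\rho_\Psi^2$. Hence $h\le\KF$.

For the second bound take $R^2=t$ and the state of Proposition~\ref{prop:trial}. Since $h$ is non-decreasing, $h(t)\int_{\{\rho_\Psi\ge1\}}\rho_\Psi^2\le\cE^R_\alpha[\Psi]$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:K}]
The lower bound is Theorem~\ref{thm:main} with $\delta=\min\{1,4\pi\theta\}$.

The state of Proposition~\ref{prop:trial} vanishes near the diagonals. It is therefore admissible at radius $0$ too, with the same energy. So $\kappa(1+C\kappa|\log\kappa|)$ bounds both $K^0(\alpha)$ and the common value of $K^R(\alpha)$ for $R>0$. For small $\theta$, including $\theta=0$, we let the radius in the proposition tend to zero, so that $\kappa\to4\pi\theta$. For the remaining $\theta$ it suffices that $K^R(\alpha)\le C$, which follows by taking $N=1$.
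\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gas}]
We may assume $\kappa>0$. The set $\{\rho_\Psi\ge\kappa\bar\rho\}\subset\Omega$ carries a mass of at least $(1-\kappa)N$. On this set, \eqref{eq:gprop} gives
$$
g_\theta(R^2\rho_\Psi)\ge g_\theta(\kappa R^2\bar\rho)\ge\kappa(1-\kappa|\log\kappa|).
$$
Theorem~\ref{thm:main} with $\delta=\kappa$ and the Cauchy-Schwarz inequality give~\eqref{eq:gas}.

Let now $\alpha$ be odd. Take a symmetric function that vanishes whenever two particles are within distance $R$, and multiply it by~\eqref{eq:gauge} with $p=\alpha$. We obtain an admissible state whose energy is the free kinetic energy of the original function. The anyon energy is thus at most that of bosons with a hard core of range $R$. By the theorem of Lieb and Yngvason~\cite{LY}, the energy per particle of the latter in the thermodynamic limit is $4\pi\bar\rho\,|\log(R^2\bar\rho)|^{-1}(1+o(1))$ as $R^2\bar\rho\to0$. This matches~\eqref{eq:gas}.
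\end{proof}

\appendix

\section{The second magnetic Neumann eigenvalue}

In Lemma~\ref{lem:two} we used the following fact. It plays the role of the eigenvalue counting bound in~\cite[Lemma~A.1]{GR}.

\begin{lemma}[\textbf{At most one small eigenvalue}]\label{lem:second}\mbox{}\\
Let $\bA$ be a bounded vector potential on the unit square. The second Neumann eigenvalue of $(-\im\nabla+\bA)^2$ satisfies $\lambda_2\ge c$, independently of $\bA$.
\end{lemma}

\begin{proof}
Let $u_1,u_2$ be orthonormal eigenfunctions for $\lambda_1\le\lambda_2$, and let $D=-\im\nabla+\bA$. The function $\bar u_1u_2$ has mean zero, and $\nabla(\bar u_1u_2)=\im(\bar u_1Du_2-\overline{Du_1}\,u_2)$. The Poincar\'e inequality in $L^1$ gives $\|u_1u_2\|_1\le C\sqrt{\lambda_2}$.

On the other hand, the diamagnetic inequality, the Poincar\'e inequality in $L^2$ and $\|u_i\|_2=1$ give $\||u_i|-1\|_2\le C\sqrt{\lambda_2}$. Hence
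$$
\|u_1u_2\|_1=1-\tfrac12\big\||u_1|-|u_2|\big\|_2^2\ge1-C\lambda_2 .
$$
The two bounds together force $\lambda_2\ge c$.
\end{proof}

\end{document}
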